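\documentclass[DIV=12]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,bm,stmaryrd,shuffle}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fO}{\mathfrak O}
\newcommand{\ve}{\varepsilon}
\newcommand{\Zeta}{\mathsf Z}
\newcommand{\CP}{\mathsf{C}_{=}\mathsf{P}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\comaj}{comaj}
\DeclareMathOperator{\smaj}{smaj}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\ask}{ask}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\per}{per}
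\newcommand{\bcol}{\mathbf{col}}

\title{Marked shuffles, Hadamard products, and ask zeta functions of direct sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carnevale, Moustakas, and Rossmann computed Hadamard products of certain
rational functions by shuffling coloured permutations, under the hypothesis
that all factors share one parameter. We remove this hypothesis by proving a
signed form of shuffle compatibility. The general product is a signed
enumerator of marked shuffles over a denominator which is generically minimal.
We determine exactly when the signs can be avoided. As an application, we write
the ask zeta function of an arbitrary direct sum of full matrix modules as a
quotient of explicit combinatorial polynomials, a problem left open by these
authors.
\end{abstract}

\section{Introduction}

\paragraph{Shuffle compatibility and Hadamard products.}
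A permutation statistic is \emph{shuffle compatible} if its distribution over
the shuffles of two permutations is determined by their lengths and by its
values on them. The first examples come from Stanley's theory of
$P$-partitions~\cite{St72}. Gessel and Zhuang~\cite{GZ} attached an algebra to
each such statistic and realised several of these algebras by means of
Hadamard products of power series.

Carnevale, Moustakas, and Rossmann did the same for the statistic
$(\des,\comaj,\bcol)$ on coloured permutations \cite[Thm~4.2]{CMR}. In
elementary form \cite[Thm~2.2]{CMR}, their main theorem reads
\begin{equation}\label{eq:CMR}
  W^\ve_{f,\alpha} * W^\ve_{g,\beta}=W^\ve_{f\shuffle g,\,\alpha\cup\beta}.
\end{equation}
Here, $*$ is the Hadamard product in $Y$, and $W^\ve_{f,\alpha}$ is a rational
function with denominator $(1-Y)(1-X^\ve Y)\dotsb(1-X^{\ell\ve}Y)$ for some
$\ell$. The integer $\ve$ has to be the same in both factors.

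\paragraph{Ask zeta functions.}
Rossmann's \emph{ask zeta functions}~\cite{R18} record average sizes of kernels
in modules of matrices. They are used to count orbits and conjugacy classes of
unipotent groups, and they turn direct sums into Hadamard products. For the
module of all $d\times e$ matrices, the relevant parameter is $\ve=d-e$.
Accordingly, \eqref{eq:CMR} yields the ask zeta function of
$\Mat_{d_1\times e_1}\oplus\dotsb\oplus\Mat_{d_n\times e_n}$ when all
differences $d_i-e_i$ agree \cite[Cor.~5.11]{CMR}. This answers part of
\cite[Question~10.4]{RV24}. For arbitrary differences, the problem of writing
this zeta function as a quotient of explicit combinatorial polynomials is left
open in \cite[Rem.~5.12]{CMR}.

\paragraph{Earlier work on unequal parameters.}
The general formulae known to us are sums of rational functions with varying
denominators. Rossmann and Voll gave such a formula for the zeta functions just
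mentioned \cite[Cor.~5.15]{RV24}, and Schmutz extended their underlying sum over
flags to hyperplane arrangements \cite[Cor.~1.6]{Sch}. Multivariate identities
in which every coloured permutation has its own denominator are due to Beck and
Braun~\cite{BB} and to Deligeorgaki, Han, and Solus
\cite[Thm~1 and \S2.2]{DHS}. Our Lemma~\ref{lem:shuffle} is a variant of these
identities and has essentially the same proof. For the computation of
individual Hadamard products by means of resultants, see \cite[\S6]{GK}.

\paragraph{Main result.}
We replace the progression $0,\ve,\dotsc,\ell\ve$ by an arbitrary multiset of
integers, which we call a \emph{scale}. When scales are listed in decreasing
order, every shuffle inherits a scale which lies inside one fixed sumset.
A \emph{marked shuffle} is a shuffle together with a selection of the unused
elements of that sumset. Theorem~\ref{thm:algebra} shows that the scaled version
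of $(\des,\comaj,\bcol)$ is shuffle compatible when marked shuffles are counted
with signs, and it embeds the resulting algebra into a ring of power series
under the Hadamard product. It contains \cite[Thm~4.2]{CMR} as a case in which
there is nothing to mark. Without marks, compatibility fails for every
non-constant weighting of the colours (Proposition~\ref{pro:unsigned}).

\paragraph{A method.}
Theorem~\ref{thm:elementary} is the elementary form of the main result. It
extends \eqref{eq:CMR} to any number of factors with arbitrary parameters,
whether positive, negative, or zero (Corollary~\ref{cor:W}).

\paragraph{Optimality.}
Ideally, one would like a formula in lowest terms with a positive numerator,
or at least with no cancellation. For generic labels, Section~\ref{s:optimal}
determines how much of this is possible. Our formula is in lowest terms. If at
least two scales have more than one element, then a positive formula exists if
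and only if all scales are arithmetic progressions with a common difference
(Theorem~\ref{thm:optimal}). Our numerator does involve some cancellation.
However, it has no cancellation-free description in the sense of $\#\mathsf P$,
with parameters written in binary, unless the polynomial hierarchy collapses
(Theorem~\ref{thm:hard}).

\paragraph{Applications.}
In Section~\ref{s:zeta}, we obtain explicit quotient formulae for
\begin{enumerate}[(a)]
\item the ask zeta function of every direct sum of full matrix modules
  (Corollary~\ref{cor:matrices}), whose poles we also determine
  (Proposition~\ref{pro:poles}), and
\item the class-counting zeta function of every direct product of graphical
  groups attached to threshold graphs (Corollary~\ref{cor:threshold}).
\end{enumerate}

\section{Hadamard products and marked shuffles}\label{s:elementary}

This section contains the definitions and the elementary form of the main
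result. Its proof is given in Section~\ref{s:bars}. We write
$[n]=\{1,\dotsc,n\}$ and
$\bigl(\sum a_kY^k\bigr)*\bigl(\sum b_kY^k\bigr)=\sum a_kb_kY^k$.

\subsection{Coloured permutations}

We use the conventions of \cite[\S2]{CMR}. A \textbf{letter} $\sigma^\gamma$
consists of a symbol $\sigma\in\NN$ and a colour $\gamma\in\NN_0$. We put
$\sigma^\gamma<\tau^\eta$ if $\gamma>\eta$, or if $\gamma=\eta$ and
$\sigma<\tau$. A \textbf{coloured permutation} of length $|\bm a|=\ell$ is a word
$\bm a=a_1\dotsb a_\ell$ in letters with distinct symbols. Set $a_0=0^0$,
ordered by the same rule, and let
\[
  \Des(\bm a)=\{j\in\{0,\dotsc,\ell-1\}: a_j>a_{j+1}\}.
\]
The statistics $\des$, $\maj$, and $\comaj$ are the sums of $1$, $j$, and
$\ell-j$ over $j\in\Des(\bm a)$, respectively. The vector $\bcol(\bm a)$ lists
the number of letters of each colour. Coloured permutations
$\bm a_1,\dotsc,\bm a_n$ are \textbf{disjoint} if no two of them share a symbol.
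In that case, $\bm a_1\shuffle\dotsb\shuffle\bm a_n$ denotes the set of their
\textbf{shuffles}, that is, of the arrangements of all their letters which
contain each $\bm a_i$ as a subsequence.

A \textbf{labelled coloured configuration} $(f,\alpha)$ consists of a finite sum
$f=\sum f_{\bm a}\bm a$ with $f_{\bm a}\in\NN_0$ and a label
$\alpha(\gamma)\in\{\pm X^k:k\in\ZZ\}$ for each nonzero colour $\gamma$ in $f$.
Let $\alpha(\bm a)$ be the product of the labels of the colours of the letters
of $\bm a$, where $\alpha(0)=1$. For $\ve\in\ZZ$,
\[
  W^\ve_{f,\alpha}=\sum_{\bm a}f_{\bm a}\,
  \frac{\alpha(\bm a)X^{\ve\comaj(\bm a)}Y^{\des(\bm a)}}
       {\prod_{j=0}^{|\bm a|}(1-X^{j\ve}Y)}.
\]

\subsection{Scales and marks}

\paragraph{Scales.}
For a finite multiset $\Lambda$ of integers, let $m_\Lambda(s)$ be the
multiplicity of $s$ in $\Lambda$, and put
\[
  D_\Lambda=\prod_{s\in\ZZ}(1-X^sY)^{m_\Lambda(s)}.
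\]
A \textbf{scale} of length $\ell\ge0$ is such a multiset with $\ell+1$ elements.
We always list these as $\lambda_0\ge\dotsb\ge\lambda_\ell$, and we call the
differences $\lambda_{j-1}-\lambda_j$ the \textbf{steps} of the scale.

The \textbf{sum} $\Lambda=\Lambda_1\boxplus\dotsb\boxplus\Lambda_n$ of scales
consists of the integers $s=s_1+\dotsb+s_n$ with $s_i\in\Lambda_i$, with
multiplicities
\begin{equation}\label{eq:sum}
  m_\Lambda(s)=1+\max\Bigl\{\sum_{i=1}^n\bigl(m_{\Lambda_i}(s_i)-1\bigr):
  s_i\in\Lambda_i,\ s_1+\dotsb+s_n=s\Bigr\}.
\end{equation}
For sets, this is the usual sumset. Since addition distributes over maxima,
scales form a commutative monoid under $\boxplus$, with identity $\{0\}$.
If $\Lambda_i$ has length $\ell_i$, then we call
\[
  g=|\Lambda|-1-(\ell_1+\dotsb+\ell_n)
\]
the \textbf{defect} of $(\Lambda_1,\dotsc,\Lambda_n)$.

\paragraph{Scaled permutations.}
A \textbf{scaled permutation} is a coloured permutation $\bm a$ together with a
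scale $\Lambda(\bm a)$ of length $|\bm a|$, whose elements we denote by
$\lambda_j(\bm a)$. We define
\[
  \smaj(\bm a)=\sum_{j\in\Des(\bm a)}\lambda_j(\bm a),\qquad
  R_{\bm a}=\frac{X^{\smaj(\bm a)}Y^{\des(\bm a)}}{D_{\Lambda(\bm a)}}.
\]
For the scale $\{0,\ve,\dotsc,|\bm a|\ve\}$, we have $\smaj=\ve\comaj$ if
$\ve\ge0$ and $\smaj=\ve\maj$ if $\ve\le0$.

\paragraph{Marked shuffles.}
Let $\bm a_1,\dotsc,\bm a_n$ be disjoint scaled permutations whose scales have
sum $\Lambda$ and defect $g$. We equip each of their shuffles $\bm c$ with the
scale given by
\begin{equation}\label{eq:levels}
  \lambda_j(\bm c)=\lambda_{j_1}(\bm a_1)+\dotsb+\lambda_{j_n}(\bm a_n),
\end{equation}
where $j_i$ is the number of letters of $\bm a_i$ among the first $j$ letters
of $\bm c$. These numbers decrease weakly with $j$. We will see in
Lemma~\ref{lem:contain} that $\Lambda(\bm c)\subseteq\Lambda$ as multisets.
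The $g$ elements of $\Lambda\setminus\Lambda(\bm c)$ are the \textbf{gaps} of
$\bm c$.

A \textbf{marked shuffle} is a pair $(\bm c,K)$, where $K$ is one of the $2^g$
selections of gaps of $\bm c$; equal gaps are regarded as distinguishable.
Each selected gap counts as a further descent:
\[
  \des(\bm c,K)=\des(\bm c)+|K|,\qquad
  \smaj(\bm c,K)=\smaj(\bm c)+\sum_{s\in K}s.
\]

\subsection{From marked shuffles to Hadamard products}

\begin{thm}\label{thm:elementary}
Let $\bm a_1,\dotsc,\bm a_n$ be disjoint scaled permutations, and let $\Lambda$
be the sum of their scales. Then
\[
  R_{\bm a_1}*\dotsb*R_{\bm a_n}
  =\frac{\sum_{(\bm c,K)}(-1)^{|K|}X^{\smaj(\bm c,K)}Y^{\des(\bm c,K)}}{D_\Lambda},
\]
where $(\bm c,K)$ ranges over their marked shuffles.
\end{thm}

For fixed $\bm c$, the sum over $K$ equals
$X^{\smaj(\bm c)}Y^{\des(\bm c)}D_{\Lambda\setminus\Lambda(\bm c)}$.
We will mostly use this shorter form.

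\begin{cor}\label{cor:W}
Let $\ve_1,\dotsc,\ve_n\in\ZZ$ be arbitrary. For $i\in[n]$, let
$(f_i,\alpha_i)$ be a labelled coloured configuration whose permutations have
length at most $\ell_i$, and suppose that different $f_i$ share no symbols.
Give each $\bm a$ in $f_i$ the scale $\{0,\ve_i,\dotsc,|\bm a|\ve_i\}$ and the
weight
\[
  \omega_i(\bm a)=(f_i)_{\bm a}\,\alpha_i(\bm a)\,
  X^{\min(\ve_i,0)(\comaj(\bm a)-\maj(\bm a))}.
\]
Let $\Lambda$ consist of the distinct integers $j_1\ve_1+\dotsb+j_n\ve_n$ with
$0\le j_i\le\ell_i$, each taken $1+\sum_{i:\ve_i=0}\ell_i$ times. Then
\[
  W^{\ve_1}_{f_1,\alpha_1}*\dotsb*W^{\ve_n}_{f_n,\alpha_n}
  =\frac1{D_\Lambda}\sum_{\bm a_1,\dotsc,\bm a_n}\ \prod_{i=1}^n\omega_i(\bm a_i)
  \sum_{\bm c\in\bm a_1\shuffle\dotsb\shuffle\bm a_n}
  X^{\smaj(\bm c)}Y^{\des(\bm c)}D_{\Lambda\setminus\Lambda(\bm c)}.
\]
\end{cor}
\begin{proof}
We have $W^{\ve_i}_{f_i,\alpha_i}=\sum_{\bm a}\omega_i(\bm a)R_{\bm a}$.
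For every choice of $\bm a_1,\dotsc,\bm a_n$, the sum of their scales is
contained in $\Lambda$. Now use multilinearity and Theorem~\ref{thm:elementary}.
\end{proof}

The condition on symbols can always be met by translating them. If all $\ve_i$
are equal and non-negative, then each $\Lambda(\bm c)$ is the progression
$\{0,\ve_1,\dotsc,|\bm c|\ve_1\}$ and we recover \eqref{eq:CMR}. The case $\ve<0$
of \eqref{eq:CMR} follows on replacing $X$ by $X^{-1}$.

\begin{ex}
Take $f_1=1^0+1^1$ and $f_2=2^0+2^2$, with labels $p_1,p_2$ and parameters
$\ve_1=1$, $\ve_2=2$. Then $\Lambda=\{3,2,1,0\}$. Shuffles starting with the
symbol $1$ have scale $\{3,2,0\}$, and the others have scale $\{3,1,0\}$.
\begin{center}
\begin{tabular}{l|cccc|cccc}
 &$1^02^0$&$1^02^2$&$1^12^0$&$1^12^2$&$2^01^0$&$2^01^1$&$2^21^0$&$2^21^1$\\\hline
$\des$ &0&1&1&2&1&1&1&1\\
$\smaj$&0&2&3&5&1&1&3&3\\
gap    &1&1&1&1&2&2&2&2
\end{tabular}
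\end{center}
Hence,
\begin{multline*}
  \frac{1+p_1XY}{(1-Y)(1-XY)}*\frac{1+p_2X^2Y}{(1-Y)(1-X^2Y)}\\
  =\frac{(1+p_1X^3Y)(1+p_2X^2Y)(1-XY)+(1+p_1)(X+p_2X^3)Y(1-X^2Y)}
        {(1-Y)(1-XY)(1-X^2Y)(1-X^3Y)}.
\end{multline*}
\end{ex}

\paragraph{Generic labels.}
Let $\Lambda_i=\{\lambda_{i,0}\ge\dotsb\ge\lambda_{i,\ell_i}\}$ for $i\in[n]$ be
scales with sum $\Lambda$. Put $L_i=\ell_1+\dotsb+\ell_i$ and $L=L_n$. For
independent variables $p_1,\dotsc,p_L$, let
\begin{equation}\label{eq:Zi}
  Z_i=\frac{\prod_{j=1}^{\ell_i}
  \bigl(1+p_{L_{i-1}+j}X^{\lambda_{i,j-1}}Y\bigr)}{D_{\Lambda_i}},
  \qquad Z=Z_1*\dotsb*Z_n.
\end{equation}
We write $h$ for the letter $h^0$ and $-h$ for the letter $h^h$. The order on
these letters is then the usual order on $\ZZ$, and $a_0=0$. Let
$\mathrm B(\ell_1,\dotsc,\ell_n)$ be the set of signed permutations of $[L]$ in
which, for each $i$, the absolute values $L_{i-1}+1,\dotsc,L_i$ occur in
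increasing order. Such a word $\bm c$ is a shuffle of $n$ words with increasing
absolute values. We give the $i$th of these the scale $\Lambda_i$ and define
$\Lambda(\bm c)$ by \eqref{eq:levels}.

\begin{cor}\label{cor:generic}
We have $Z=N/D_\Lambda$, where
\[
  N=\sum_{\bm c\in\mathrm B(\ell_1,\dotsc,\ell_n)}
  \Bigl(\prod_{j:\,c_j<0}p_{|c_j|}\Bigr)
  X^{\smaj(\bm c)}Y^{\des(\bm c)}D_{\Lambda\setminus\Lambda(\bm c)}.
\]
\end{cor}
\begin{proof}
A signed word with increasing absolute values has a descent at $j-1$ if and only
if its $j$th letter is negative. Thus
$Z_i=\sum_{\bm a}\bigl(\prod_{a_j<0}p_{|a_j|}\bigr)R_{\bm a}$, summed over the
$2^{\ell_i}$ such words on the $i$th block. Apply Theorem~\ref{thm:elementary}.
\end{proof}

\section{Shuffles and sums of scales}\label{s:bars}

In this section, $\bm a_1,\dotsc,\bm a_n$ are disjoint scaled permutations with
scales $\Lambda_1,\dotsc,\Lambda_n$, whose sum is $\Lambda$ and whose defect
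is $g$. In a scaled permutation $\bm a$, we attach to the letter $a_j$ the step
$w(a_j)=\lambda_{j-1}(\bm a)-\lambda_j(\bm a)$. By \eqref{eq:levels}, a letter
keeps its step in every shuffle $\bm c$, and
$\min\Lambda(\bm c)=\sum_i\min\Lambda_i$.

\subsection{A sum over shuffles}

The following argument is the standard one from the theory of $P$-partitions
and barred permutations; cf.\ \cite{St72} and \cite[\S2]{DHS}.

\begin{lem}\label{lem:shuffle}
$R_{\bm a_1}*\dotsb*R_{\bm a_n}
=\sum_{\bm c\in\bm a_1\shuffle\dotsb\shuffle\bm a_n}R_{\bm c}$.
\end{lem}
\begin{proof}
Let $\bm a$ be a scaled permutation of length $\ell$, and let $k\ge0$. Let
$\mathcal P_k(\bm a)$ be the set of maps $u$ from the letters of $\bm a$ to
$\{0,\dotsc,k\}$ such that
\[
  (0,a_0)<(u(a_1),a_1)<\dotsb<(u(a_\ell),a_\ell)
\]
in the lexicographic order. Write $u_0=0$, $u_j=u(a_j)$, and $u_{\ell+1}=k$.
Passing to the differences $b_j=u_{j+1}-u_j$ identifies $\mathcal P_k(\bm a)$
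with the set of $(b_0,\dotsc,b_\ell)\in\NN_0^{\ell+1}$ which have sum $k$ and
satisfy $b_j\ge1$ for $j\in\Des(\bm a)$. The coefficient of $Y^k$ in $R_{\bm a}$
is the sum of $X^{\sum_j\lambda_j(\bm a)b_j}$ over these tuples. Summation by
parts turns it into
\begin{equation}\label{eq:coefficient}
  X^{k\min\Lambda(\bm a)}\sum_{u\in\mathcal P_k(\bm a)}
  X^{w(a_1)u(a_1)+\dotsb+w(a_\ell)u(a_\ell)}.
\end{equation}

Take one map from each $\mathcal P_k(\bm a_i)$ and let $u$ be their union.
Sorting all letters $x$ according to $(u(x),x)$ produces the unique shuffle
$\bm c$ with $u\in\mathcal P_k(\bm c)$. Conversely, each
$u\in\mathcal P_k(\bm c)$ restricts to an element of each
$\mathcal P_k(\bm a_i)$. We obtain a bijection
$\prod_i\mathcal P_k(\bm a_i)\to\bigsqcup_{\bm c}\mathcal P_k(\bm c)$.
Since steps are preserved and minima add up, the exponents in
\eqref{eq:coefficient} add up under this bijection.
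\end{proof}

\subsection{A common denominator}

\begin{lem}\label{lem:contain}
Every shuffle $\bm c$ of $\bm a_1,\dotsc,\bm a_n$ satisfies
$\Lambda(\bm c)\subseteq\Lambda$. In particular, $g\ge0$.
\end{lem}
\begin{proof}
Let $s\in\Lambda(\bm c)$, and let $j\le j'$ be the first and the last index at
which it occurs. Define $j_i\le j_i'$ as in \eqref{eq:levels}. For each $i$, we
have $\lambda_{j_i}(\bm a_i)\ge\lambda_{j_i'}(\bm a_i)$. Both sides sum to $s$
over $i$, so each of these inequalities is an equality. Call the common value
$s_i$. Then $j_i'-j_i\le m_{\Lambda_i}(s_i)-1$, and \eqref{eq:sum} gives
\[
  m_{\Lambda(\bm c)}(s)=1+j'-j=1+\sum_{i=1}^n(j_i'-j_i)\le m_\Lambda(s).\qedhere
\]
\end{proof}

\begin{rmk}
It matters here that scales are sorted. For two letters with parameters $1$ and
$-1$, using the sums of the parameters over final segments, as for the ordinary
comajor index, would produce the multiset $\{0,-1,0\}$. The resulting double pole
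is absent from the Hadamard product.
\end{rmk}

\begin{lem}\label{lem:defect}
We have $g=0$ if and only if at most one $\Lambda_i$ has positive length or all
steps of all $\Lambda_i$ are equal.
\end{lem}
\begin{proof}
If at most one scale has positive length, then $\Lambda$ is a translate of one
of the $\Lambda_i$ of maximal length. If all steps equal $\ve\ge0$, then
$\Lambda$ is a progression with difference $\ve$ and length $\sum_i|\bm a_i|$.
In both cases, $g=0$.

Conversely, let $g=0$. By Lemma~\ref{lem:contain}, all shuffles have the same
scale and hence the same sequence of steps. Any two letters from different
$\bm a_i$ are adjacent in some shuffle, and exchanging them gives another
shuffle. Their steps therefore agree. If at least two of the $\bm a_i$ are
non-empty, then it follows that all steps agree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:elementary}}

By Lemma~\ref{lem:contain}, every shuffle $\bm c$ satisfies
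\[
  D_\Lambda R_{\bm c}
  =X^{\smaj(\bm c)}Y^{\des(\bm c)}D_{\Lambda\setminus\Lambda(\bm c)}
  =\sum_K(-1)^{|K|}X^{\smaj(\bm c,K)}Y^{\des(\bm c,K)}.
\]
Sum over $\bm c$ and apply Lemma~\ref{lem:shuffle}.\qed

\section{Signed shuffle compatibility}\label{s:algebra}

In this section, colours are taken from $\{0,\dotsc,r-1\}$ for a fixed $r\ge2$,
and $\bm p=(p_0,\dotsc,p_{r-1})$.

\subsection{The signed shuffle algebra}

Let $\mathcal R=\QQ[p_0^{\pm1},\dotsc,p_{r-1}^{\pm1},X^{\pm1}]$. Let
$\mathcal S^{(r)}$ be the free $\mathcal R$-module on symbols $[\Lambda,d]$,
where $\Lambda$ is a scale and $0\le d<|\Lambda|$. For a scaled permutation
$\bm a$, and for a marked shuffle $(\bm c,K)$ of $\bm a$ and $\bm b$, put
\begin{align*}
  [\bm a]&=\bm p^{\bcol(\bm a)}X^{\smaj(\bm a)}\,[\Lambda(\bm a),\des(\bm a)],\\
  [\bm c,K]&=\bm p^{\bcol(\bm c)}X^{\smaj(\bm c,K)}\,
  [\Lambda(\bm a)\boxplus\Lambda(\bm b),\des(\bm c,K)].
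\end{align*}
Thus, $[\bm a]$ records precisely the scale of $\bm a$ and the value of
$(\des,\smaj,\bcol)$. Let $\mathcal R'$ be the monoid algebra over $\mathcal R$
with basis elements $z^\Lambda$ and product
$z^\Lambda z^{\Lambda'}=z^{\Lambda\boxplus\Lambda'}$. We write
$\mathcal R'\llbracket Y*\rrbracket$ for the ring of power series over
$\mathcal R'$ under the Hadamard product.

\begin{thm}\label{thm:algebra}
\leavevmode
\begin{enumerate}[(i)]
\item For disjoint scaled permutations $\bm a$ and $\bm b$, the sum
  $\sum(-1)^{|K|}[\bm c,K]$ over their marked shuffles depends only on $[\bm a]$
  and $[\bm b]$.
\item There is a unique commutative $\mathcal R$-algebra structure on
  $\mathcal S^{(r)}$ for which this sum equals $[\bm a][\bm b]$. The
  $\mathcal R$-linear map
  \[
    H\colon\mathcal S^{(r)}\to\mathcal R'\llbracket Y*\rrbracket,\qquad
    [\Lambda,d]\mapsto z^\Lambda\,Y^d/D_\Lambda,
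  \]
  is an injective algebra homomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
The $z^\Lambda$ are linearly independent over $\mathcal R$, and so are the
$Y^d/D_\Lambda$ for fixed $\Lambda$. Hence $H$ is injective. Colour vectors add up
under shuffling, so Theorem~\ref{thm:elementary} gives
\begin{equation}\label{eq:H}
  H([\bm a])*H([\bm b])=H\Bigl(\sum(-1)^{|K|}[\bm c,K]\Bigr).
\end{equation}
This proves (i).

For $0\le d\le\ell$, the word $d^1(d-1)^1\dotsb1^1\,(d+1)^0\dotsb\ell^0$ has
$d$ descents. Translating symbols, we see that any two basis elements of
$\mathcal S^{(r)}$ are unit multiples of $[\bm a]$ and $[\bm b]$ for some disjoint
$\bm a$ and $\bm b$. This gives the uniqueness in (ii). Together with
\eqref{eq:H}, it also shows that the image of $H$ is closed under $*$. The image
contains the identity $H([\{0\},0])$, so it is a subalgebra. Transporting its
multiplication along $H$ proves (ii).
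\end{proof}

Suppose that each coloured permutation $\bm a$ is given the scale
$\{0,1,\dotsc,|\bm a|\}$. Then $\smaj=\comaj$ and there are no gaps. The
$\QQ$-span of these $[\bm a]$ is the shuffle algebra of $(\des,\comaj,\bcol)$.
Up to the factor $z^{\Lambda(\bm a)}$, which is determined by $\bcol(\bm a)$,
the map $H$ restricts to the embedding in \cite[Thm~4.2]{CMR}.

\subsection{The need for marks}

Let $w\colon\{0,\dotsc,r-1\}\to\NN_0$ be a weighting of the colours. For a
coloured permutation with colours $\gamma_1,\dotsc,\gamma_\ell$, take the scale
$\lambda_j=\sum_{i>j}w(\gamma_i)$, and write $\comaj_w$ for the resulting
statistic $\smaj$. These scales are consistent with \eqref{eq:levels}, so
Theorem~\ref{thm:algebra} applies for every $w$.

\begin{pro}\label{pro:unsigned}
The statistic $(\des,\comaj_w,\bcol)$ is shuffle compatible in the ordinary
sense if and only if $w$ is constant.
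\end{pro}
\begin{proof}
If $w$ is constant, then there are no gaps and Theorem~\ref{thm:algebra}(i)
applies. Otherwise, choose a colour $\gamma$ such that $v=w(\gamma)$ differs from
$u=w(0)$, and choose $m\in\{4,5\}$ with $v\ne(m-2)u$. Let $\bm a$ and $\bm a'$
have length $m+1$, all letters of colour $0$, and descent sets $\{1,m\}$ and
$\{2,m-1\}$, respectively. Our statistic takes the same value on both.

Insert a letter of colour $\gamma$ after the first $j$ letters of one of these
words, whose descent set we call $J$. The result has three descents if and only
if $j\notin J$. In that case, its value of $\comaj_w$ is
\[
  2(m+1)u+v+\bigl(v\,\#\{i\in J:i<j\}-ju\bigr).
\]
For $j\notin\{1,2,m-1,m\}$, the last bracket is the same for $\bm a$ and
$\bm a'$. Its remaining values are $v-2u$ and $v-(m-1)u$ for $\bm a$, and $-u$
and $2v-mu$ for $\bm a'$. By our choices, $-u$ is neither of the first two.
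The two distributions therefore differ.
\end{proof}

\section{Optimality}\label{s:optimal}

We return to the function $Z=N/D_\Lambda$ of Corollary~\ref{cor:generic}, and we
let $g$ be the defect of $(\Lambda_1,\dotsc,\Lambda_n)$.

\subsection{Denominators and positivity}

By a \textbf{positive formula} for $Z$, we mean an identity
\begin{equation}\label{eq:positive}
  Z=\frac{P}{\prod_{j=1}^h(1-X^{a_j}Y^{b_j})},\qquad
  P\in\NN_0[p_1,\dotsc,p_L,X^{\pm1},Y],\quad a_j\in\ZZ,\quad b_j\in\NN.
\end{equation}
Here $P$ may be the joint distribution of any statistics on any finite set.

\begin{thm}\label{thm:optimal}
\leavevmode
\begin{enumerate}[(i)]
\item The polynomials $N$ and $D_\Lambda$ are coprime in
  $\QQ(p_1,\dotsc,p_L,X)[Y]$.
\item A positive formula for $Z$ exists if and only if at most one $\Lambda_i$
  has positive length or all steps of all $\Lambda_i$ are equal.
\end{enumerate}
\end{thm}
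\begin{proof}
(i) For a scale $M$, let $V_M$ be the $\QQ(X)$-span of the $Y^d/D_M$ with
$0\le d<|M|$. By partial fractions \cite[Thm~4.1.1]{EC1}, $V_M$ is also spanned
by the series $\sum_kk^jX^{sk}Y^k$ with $s\in M$ and $0\le j<m_M(s)$.
It now follows from \eqref{eq:sum} that the products $F_1*\dotsb*F_n$ with
$F_i\in V_{\Lambda_i}$ span $V_\Lambda$.

Regard $Z_i$ as a polynomial in the $p_j$. By \eqref{eq:Zi}, its coefficients
span $V_{\Lambda_i}$. Different $Z_i$ involve different variables, so the
coefficients of $Z$ span $V_\Lambda$. If (i) failed, then $D_MZ$ would be a
polynomial in $Y$ for some multiset $M\subsetneq\Lambda$. The same would then hold
for $D_MF$ for every $F\in V_\Lambda$. This is false for $F=1/D_\Lambda$.

(ii) By Lemma~\ref{lem:defect}, the stated condition means that $g=0$. In that
case, $N/D_\Lambda$ is a positive formula. Conversely, assume
\eqref{eq:positive}. By (i), its denominator is divisible by $D_\Lambda$.
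A factor $1-X^aY^b$ vanishes at $Y=X^{-s}$ only if $s=a/b$, and then only to first
order. Hence $h\ge|\Lambda|=L+1+g$.

Now set $X$ and all $p_j$ equal to $1$. Since $P$ is nonzero and has non-negative
coefficients, the right-hand side of \eqref{eq:positive} acquires a pole of order
exactly $h$ at $Y=1$. By Corollary~\ref{cor:generic}, the left-hand side becomes
$\sum_{\bm c}Y^{\des(\bm c)}/(1-Y)^{L+1}$. Thus $h=L+1$ and $g=0$.
\end{proof}

\subsection{Cancellation}

For the rest of this section, let $\ell_1=\dotsb=\ell_n=1$. This is the case
that arises from full matrix modules. Our formula writes $N$ as a sum of
$2^{n+g}n!$ signed monomials, where $g$ can be as large as $2^n-n-1$.
The proportion of them that survives cancellation has a lower bound which does
not depend on the scales.

\begin{pro}
The absolute values of the coefficients of $N$ sum to at least
$\frac1n\bigl(\frac2\pi\bigr)^n\cdot2^{n+g}n!$.
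\end{pro}
\begin{proof}
It suffices to find a point with all coordinates $\pm1$ at which $|N|$ is this
large. For $X=1$, we have $Z_i=\sum_k(1+(1+p_i)k)Y^k$. Let
$m=2\lfloor n/2\rfloor$. Set $p_1=\dotsb=p_m=1$ and, if $n$ is odd, $p_n=-1$.
Then $N=(1-Y)^{n+g+1}F_m(Y)$, where $F_m(Y)=\sum_k(2k+1)^mY^k$.
From $\sum_jF_j(Y)t^j/j!=e^t/(1-Ye^{2t})$, we get $F_m(-1)=E_m/2$, where $E_m$ is
the Euler number. So $|N|=2^{n+g}|E_m|$ at $Y=-1$. The classical formula for
$|E_m|$ gives
\[
  |E_m|=2\Bigl(\frac2\pi\Bigr)^{m+1}m!\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^{m+1}}
  \ge\Bigl(\frac2\pi\Bigr)^mm!\ge\Bigl(\frac2\pi\Bigr)^n(n-1)!,
\]
because the series is at least $\pi/4$.
\end{proof}

One might still hope for a rule which gives the absolute value of each
coefficient as the size of a set. Following Ikenmeyer, Pak, and
Panova~\cite{IPP}, whose strategy we adopt, we interpret this as membership in
$\#\mathsf P$. We also allow an $\mathsf{NP}$ oracle, so that a rule may test
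membership in $\Lambda$. We use two standard facts. First, deciding whether a
Boolean circuit accepts exactly half of its inputs is $\CP$-complete. Second,
$\mathsf{PH}\subseteq\mathsf{NP}^{\CP}$, by a theorem of Tarui; see
\cite[\S3.1]{IPP}.

For $\delta\in\NN^n$, $J\subseteq[n]$, and $s\in\ZZ$, let $\nu(\delta,J,s)$ be the
coefficient of $X^sY^2\prod_{i\in J}p_i$ in $N$ for the scales
$\Lambda_i=\{\delta_i,0\}$. Integers are written in binary. On inputs with
$\delta_1=\dotsb=\delta_n$, the function $\nu$ counts signed permutations and
lies in $\#\mathsf P$.

\begin{thm}\label{thm:hard}
Deciding whether $\nu(\delta,J,s)=0$ is $\CP$-hard. Consequently, if
$|\nu|\in\#\mathsf P^{\mathsf{NP}}$, then the polynomial hierarchy collapses to
its third level.
\end{thm}
\begin{proof}
Put $x_i=X^{\delta_i}$. The coefficient of $Y^k$ in $Z$ is
$\prod_i\bigl(1+(1+p_i)(x_i+\dotsb+x_i^k)\bigr)$, and $\Lambda$ is the set of
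subset sums of $\delta$. For $J\ne\varnothing$, the coefficient of
$Y^2\prod_{i\in J}p_i$ in $N=D_\Lambda Z$ is therefore $\prod_{i\in J}x_i$ times
\begin{equation}\label{eq:Y2}
  \prod_{i\in J}(1+x_i)\prod_{i\notin J}(1+x_i+x_i^2)
  -\Bigl(\sum_{t\in\Lambda}X^t\Bigr)\prod_{i\notin J}(1+x_i).
\end{equation}

Let $\phi$ be a circuit with input variables $y_1,\dotsc,y_m$, where $m\ge1$, and
with $\#\phi$ satisfying assignments. The circuit
$(y_0\wedge\phi)\vee(\neg y_0\wedge y_1)$ has $A=\#\phi+2^{m-1}>0$ satisfying
assignments. Rewrite it using NAND gates in such a way that each input feeds some
gate. For a gate with inputs $y,y'$ and output $y''$, introduce a new variable $y'''$
and the equation $y+y'+2y''+y'''=3$. Over $\{0,1\}$, this equation has a solution
$y'''$, necessarily unique, if and only if $y''$ is the correct output. Add the
equation which sets the final output equal to $1$. The system has exactly $A$
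solutions over $\{0,1\}$, and all left-hand sides lie between $0$ and $5$.
Multiply the equations by distinct powers of $6$ and add them. This yields
positive integers $b_1,\dotsc,b_h$ and $b$ such that exactly $A$ subsets
$S\subseteq[h]$ satisfy $\sum_{i\in S}b_i=b$.

Now take
\[
  \delta=(3^mb_1,\dotsc,3^mb_h,\,1,3,\dotsc,3^{m-1}),\qquad J=[h],\qquad
  \tau=1+3+\dotsb+3^{m-1}.
\]
Let $B$ be the set of subset sums of $b_1,\dotsc,b_h$; note that $b\in B$.
Then \eqref{eq:Y2} equals
\[
  \prod_{i=1}^h\bigl(1+X^{3^mb_i}\bigr)\sum_{t=0}^{3^m-1}X^t
  -\sum_{\beta\in B}X^{3^m\beta}\prod_{j=0}^{m-1}
  \bigl(1+2X^{3^j}+X^{2\cdot3^j}\bigr).
\]
By the uniqueness of ternary expansions, the coefficient of $X^{3^mb+\tau}$ is
$A-2^m$. For $s=\sum_{i\in J}\delta_i+3^mb+\tau$, we thus have
$\nu(\delta,J,s)=\#\phi-2^{m-1}$. The construction takes polynomial time, which
proves the first claim.

If $|\nu|\in\#\mathsf P^{\mathsf{NP}}$, then the condition $\nu\ne0$ defines a
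language in $\Sigma_2^p$. Hence $\CP\subseteq\Pi_2^p$ and
$\mathsf{PH}\subseteq\mathsf{NP}^{\CP}\subseteq\Sigma_3^p$.
\end{proof}

\section{Applications to zeta functions}\label{s:zeta}

\subsection{Ask zeta functions}

Let $\fO$ be a compact discrete valuation ring with maximal ideal $\mathfrak P$
and residue field of size $q$. For a module $M\subseteq\Mat_{d\times e}(\fO)$,
acting on row vectors, the coefficient of $Y^k$ in $\Zeta^{\ask}_M(Y)$ is the
average size of the kernels of the elements of the reduction of $M$ modulo
$\mathfrak P^k$. By \cite[Prop.~1.5 and \S3.4]{R18},
\begin{equation}\label{eq:ask}
  \Zeta^{\ask}_{\Mat_{d\times e}(\fO)}=\frac{1-q^{-e}Y}{(1-Y)(1-q^{d-e}Y)},
  \qquad
  \Zeta^{\ask}_{M\oplus M'}=\Zeta^{\ask}_M*\Zeta^{\ask}_{M'},
\end{equation}
where $M\oplus M'$ consists of block diagonal matrices.

Each zeta function in \cite[Table~1]{CMR} has the shape
\begin{equation}\label{eq:split}
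  \frac{\prod_{j=1}^{\ell_i}(1-q^{\kappa_{i,j}}Y)}
       {\prod_{j=0}^{\ell_i}(1-q^{\lambda_{i,j}}Y)},
  \qquad\lambda_{i,0}\ge\dotsb\ge\lambda_{i,\ell_i}.
\end{equation}
This is the image of $Z_i$ in \eqref{eq:Zi} under the substitution
\begin{equation}\label{eq:subs}
  X\gets q,\qquad p_{L_{i-1}+j}\gets-q^{\kappa_{i,j}-\lambda_{i,j-1}}.
\end{equation}
Corollary~\ref{cor:generic} therefore computes all Hadamard products of entries
of that table, without the compatibility condition imposed in \cite[\S5.3]{CMR}.

\subsection{Direct sums of full matrix modules}

Let $d_1,\dotsc,d_n,e_1,\dotsc,e_n\ge1$ be arbitrary, and let
$M=\Mat_{d_1\times e_1}(\fO)\oplus\dotsb\oplus\Mat_{d_n\times e_n}(\fO)$.
Put $\delta_i=d_i-e_i$ and $\delta_S=\sum_{i\in S}\delta_i$. Let $\Sigma$ be the
set $\{\delta_S:S\subseteq[n]\}$, and let $n_0$ be the number of $i$ with
$\delta_i=0$. For a signed permutation $\bm c=c_1\dotsb c_n\in\mathrm B_n$ and
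$0\le j\le n$, let
\[
  \lambda_j(\bm c)=\sum_{i\le j}\min(\delta_{|c_i|},0)
  +\sum_{i>j}\max(\delta_{|c_i|},0).
\]
Let $m_{\bm c}(s)$ be the number of $j$ with $\lambda_j(\bm c)=s$, and put
$\omega(\bm c)=\prod_{i:\,c_i<0}\bigl(-q^{-\max(d_{|c_i|},\,e_{|c_i|})}\bigr)$.

\begin{cor}\label{cor:matrices}
We have
\begin{equation}\label{eq:matrices}
  \Zeta^{\ask}_M(Y)=
  \frac{\displaystyle\sum_{\bm c\in\mathrm B_n}\omega(\bm c)\,
  q^{\smaj(\bm c)}\,Y^{\des(\bm c)}
  \prod_{s\in\Sigma}(1-q^sY)^{n_0+1-m_{\bm c}(s)}}
  {\displaystyle\prod_{s\in\Sigma}(1-q^sY)^{n_0+1}},
\end{equation}
and all exponents $n_0+1-m_{\bm c}(s)$ are non-negative.
\end{cor}
\begin{proof}
The zeta function of the $i$th summand has the shape \eqref{eq:split} with
$\Lambda_i=\{\max(\delta_i,0),\min(\delta_i,0)\}$ and $\kappa_{i,1}=-e_i$.
So \eqref{eq:subs} sends $p_i$ to $-q^{-\max(d_i,e_i)}$. The sum of the
$\Lambda_i$ contains each element of $\Sigma$ exactly $n_0+1$ times. Apply
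Corollary~\ref{cor:generic} and Lemma~\ref{lem:contain}.
\end{proof}

For $\delta_1=\dotsb=\delta_n\ge0$, the products in the numerator are trivial and
we recover \cite[Cor.~5.11]{CMR}. Up to the signs of the $\delta_i$, the
hypothesis of that corollary is necessary for any formula of its kind.

\begin{cor}
Fix $\delta_1,\dotsc,\delta_n\in\ZZ$. The following are equivalent.
\begin{enumerate}[(i)]
\item There are $P\in\NN_0[t_1,\dotsc,t_n,X^{\pm1},Y]$ and a product $Q(X,Y)$ of
  factors $1-X^aY^b$ with $a\in\ZZ$ and $b\in\NN$ such that
  \[
    \Zeta^{\ask}_M(Y)=P(-q^{-d_1},\dotsc,-q^{-d_n},q,Y)/Q(q,Y)
  \]
  for all $\fO$ and all $d_i,e_i\ge1$ with $d_i-e_i=\delta_i$.
\item $|\delta_1|=\dotsb=|\delta_n|$.
\end{enumerate}
\end{cor}
\begin{proof}
The points $(-q^{-d_1},\dotsc,-q^{-d_n},q)$ occurring in (i) are Zariski dense.
After the change of variables $p_i=t_iX^{\min(\delta_i,0)}$, condition (i) thus
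says that $Z$ has a positive formula. The only step of $\Lambda_i$ is
$|\delta_i|$, so the claim follows from Theorem~\ref{thm:optimal}(ii).
\end{proof}

\paragraph{Poles.}
Specialising the labels can remove poles. To see when this happens, let
$I=\{i:\delta_i\ne0\}$ and
\[
  \rho_s=\sum_{S\subseteq I,\ \delta_S=s}(-1)^{|S|}
  \prod_{i\in S}\frac{q^{d_i}-1}{q^{e_i}-1}.
\]

\begin{pro}\label{pro:poles}
The point $Y=q^{-s}$ is a pole of $\Zeta^{\ask}_M$ if and only if $\rho_s\ne0$.
Every pole has order exactly $n_0+1$. In particular, \eqref{eq:matrices} is in
lowest terms if the nonzero $\delta_i$ have pairwise distinct subset sums, or if
they all have the same $2$-adic valuation.
\end{pro}
\begin{proof}
By \eqref{eq:ask}, the coefficient of $Y^k$ in the zeta function of the $i$th
summand is $1+(1-q^{-d_i})k$ if $i\notin I$, and it is
\[
  \frac{1-q^{-e_i}}{1-q^{\delta_i}}
  \Bigl(1-\frac{q^{d_i}-1}{q^{e_i}-1}\,q^{\delta_ik}\Bigr)
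\]
if $i\in I$. The coefficient of $Y^k$ in $\Zeta^{\ask}_M$ is therefore
$F(k)\sum_s\rho_sq^{sk}$ for a polynomial $F$ of degree exactly $n_0$. This proves
the first two claims. Under either of the final hypotheses, $\delta_S$ determines
the parity of $|S|$ for $S\subseteq I$. For $s\in\Sigma$, the sum $\rho_s$ is then
non-empty and its terms all have the same sign.
\end{proof}

For example, $\rho_2=0$ for
$\Mat_{2\times1}(\fO)\oplus\Mat_{3\times2}(\fO)\oplus\Mat_{3\times1}(\fO)$,
although $2\in\Sigma$. One should not expect a much simpler criterion in
general, because the vanishing of permanents is a special case. The signed counts
of subgraphs in the following proof are of the type studied by Alon and
Tarsi~\cite{AT}.

\begin{pro}
From a nonzero square matrix $A$ with entries in $\{0,\pm1\}$, one can construct
in polynomial time integers $d_i$, $e_i$, and $s$ such that, for every $\fO$, the
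point $q^{-s}$ is a pole of $\Zeta^{\ask}_M$ if and only if $\per(A)\ne0$.
\end{pro}
\begin{proof}
Take a vertex $u_a$ for each row and a vertex $v_b$ for each column. If
$A_{ab}=-1$, draw an arc from $u_a$ to $v_b$. If $A_{ab}=1$, draw a directed path
of length two from $u_a$ to $v_b$ through a new vertex. Let $n$ be the number of
arcs, and identify the vertices with the first few powers of $2n+1$. Define $d_i$
and $e_i$ to be the head and the tail of the $i$th arc, and put
$s=\sum_bv_b-\sum_au_a$.

For a set $S$ of arcs, let $\partial_S(v)\in[-n,n]$ be the indegree minus the
outdegree of $v$ in $S$. Then $\delta_S=\sum_v\partial_S(v)\,v$. Expansions in
base $2n+1$ with digits in $[-n,n]$ are unique. So $\delta_S=s$ if and only if
$\partial_S$ is $-1$ at each $u_a$, $1$ at each $v_b$, and $0$ elsewhere.
Equivalently, $S$ is the union of the paths from $u_a$ to $v_{\sigma(a)}$ for a
permutation $\sigma$ with all $A_{a\sigma(a)}\ne0$. In that case,
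$(-1)^{|S|}=\prod_aA_{a\sigma(a)}$, and the product in $\rho_s$ telescopes. Hence
\[
  \rho_s=\per(A)\cdot\frac{\prod_b(q^{v_b}-1)}{\prod_a(q^{u_a}-1)}.\qedhere
\]
\end{proof}

\subsection{Direct products of graphical groups}

For a simple graph $\Gamma$ with $m$ edges, let $\Zeta^{\ask}_\Gamma$ be the ask
zeta function of the module of alternating matrices supported on the edges of
$\Gamma$. Let $\mathsf G_\Gamma$ be the graphical group scheme of
\cite[\S3.4]{RV24}. The coefficient of $Y^k$ in its class-counting zeta function
$\Zeta^{\cc}_{\mathsf G_\Gamma}$ is the number of conjugacy classes of
$\mathsf G_\Gamma(\fO/\mathfrak P^k)$. By \cite[Prop.~3.9]{RV24}, we have
$\Zeta^{\cc}_{\mathsf G_\Gamma}(Y)=\Zeta^{\ask}_\Gamma(q^mY)$.

A \textbf{threshold graph} is built one vertex at a time. The $j$th vertex is
either isolated ($t_j=1$) or joined to all earlier vertices ($t_j=-1$), and we
take $t_1=1$. The first operation replaces $\Zeta^{\ask}_\Gamma(Y)$ by
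$\Zeta^{\ask}_\Gamma(qY)$. By \cite[Thm~A]{RV25}, applied to a join with one
vertex, the second replaces it by
$\Zeta^{\ask}_\Gamma(q^{-1}Y)\,(1-q^{-1}Y)/(1-qY)$. Writing
$h_j=\sum_{k>j}t_k$, we obtain the known product formula
(cf.\ \cite[Thm~8.18]{RV24})
\begin{equation}\label{eq:threshold}
  \Zeta^{\ask}_\Gamma(Y)=\frac1{1-q^{h_0}Y}
  \prod_{j:\,t_j=-1}\frac{1-q^{h_j-1}Y}{1-q^{h_j+1}Y}.
\end{equation}
Two one-parameter families of such graphs are treated in
\cite[Examples~5.6--5.7]{CMR}. In general, the exponents in the denominator do not
form a progression, even after cancellation. For the complete graph on four
vertices with one edge removed, they are $1,0,0$.

\begin{cor}\label{cor:threshold}
Let $\Gamma_1,\dotsc,\Gamma_n$ be arbitrary threshold graphs with $m$ edges in
total. Let $\Lambda_i$ and $\kappa_{i,1},\dotsc,\kappa_{i,\ell_i}$ list the
exponents of $q$ in the denominator and in the numerator of \eqref{eq:threshold}
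for $\Gamma_i$, respectively. Then
$\Zeta^{\cc}_{\mathsf G_{\Gamma_1}\times\dotsb\times\mathsf G_{\Gamma_n}}(q^{-m}Y)$
is obtained from the quotient $N/D_\Lambda$ in Corollary~\ref{cor:generic} by the
substitution \eqref{eq:subs}.
\end{cor}
\begin{proof}
Class numbers are multiplicative over direct products. The function in question
is therefore $\Zeta^{\ask}_{\Gamma_1}*\dotsb*\Zeta^{\ask}_{\Gamma_n}$, and each
factor has the shape \eqref{eq:split}.
\end{proof}

\end{document}
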